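\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bh}{\mathbf h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sE}{\mathscr E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fx}{\mathfrak x}
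\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\palg}{\pi_{\mathrm{alg}}}
\newcommand{\PG}{\Phi\Gamma_{\mathrm{nc}}(\phi,\bh)}
\newcommand{\an}{\mathrm{an}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Hodge parameters via Pl\"ucker relations]{Hodge parameters of
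crystabelline representations of $\GL_n$ via Pl\"ucker relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a generic non-critical crystabelline representation of the
absolute Galois group of a $p$-adic field $K$, with regular Hodge--Tate
weights. Ding attached to $\rho$ a locally analytic representation of
$\GL_n(K)$, and proved that it determines the Hodge parameters of $\rho$ and
occurs in spaces of $p$-adic automorphic forms. We give a short proof of both
statements. The extension classes that define Ding's representation are the
linear relations among $2^n-1$ explicit projections, and the derivatives of
the three-term Pl\"ucker relations supply enough of them to recover the Hodge
filtration. The proof uses no induction on $n$, and treats every $K$ and both
of Ding's global settings at once.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

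Let $K$ be an extension of $\Q_p$ of finite degree $d$, let $n\ge2$, and put
$G=\GL_n(K)$. One goal of the $p$-adic Langlands program is to locate the Hodge
filtration of a de Rham representation $\rho$ of $\Gal_K$ inside a locally
analytic representation of $G$. The locally algebraic vectors do not suffice,
since they see only the Weil--Deligne representation and the Hodge--Tate
weights. Ding \cite{Di25} found the missing parameters when $\rho$ is generic,
non-critical and crystabelline. This paper gives a short proof of his theorem.

Fix a finite extension $E$ of $\Q_p$ such that the set $\Sigma$ of embeddings
$K\hookrightarrow E$ has $d$ elements, and let $T$ be the diagonal torus of $G$.
Fix a generic smooth character $\phi=(\phi_1,\dots,\phi_n)$ of $T$ and regular
weights $\bh$. Let $\palg$ be the associated locally algebraic representation,
and let $\PG$ be the set of non-critical crystabelline
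$(\varphi,\Gamma)$-modules with these invariants (see \S\ref{S21}). For
$D\in\PG$ and $\sigma\in\Sigma$, the space $D_{\dR}(D)_\sigma$ is a direct sum of
$n$ lines indexed by the $\phi_a$. Its Hodge filtration is thus a flag in $E^n$,
well defined up to diagonal matrices. This is the \emph{Hodge parameter} of $D$
at $\sigma$. We write $D\sim D'$ if the Hodge parameters agree at every $\sigma$.
For $K=\Q_p$ this means $D\cong D'$. In general it is the condition
``$D_\sigma\cong D'_\sigma$ for all $\sigma$'' of \cite{Di25}.

Ding attaches to $D$ a representation $\pi_1(D)$ of $G$, recalled below.

\begin{theorem}[Ding]\label{Tmain}
Let $D,D'\in\PG$.

(1) (Local correspondence) The representation $\pi_1(D)$ has socle $\palg$ and
surjects onto $\palg^{\oplus d(2^n-\frac{n(n+1)}2-1)}$. We have
$\pi_1(D)\cong\pi_1(D')$ if and only if $D\sim D'$.

(2) (Local-global compatibility) Let $\rho$ and the Banach representation
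$\widehat\pi(\rho)$ come from either of the two global settings of \cite{Di25},
recalled in \S\ref{S41}, and suppose $D=D_{\rig}(\rho)$. Then $\pi_1(D')$ embeds
in $\widehat\pi(\rho)^{\an}$ if and only if $D'\sim D$. Moreover the inclusion
of $\widehat\pi(\rho)^{\lalg}\cong\palg^{\oplus m}$ extends to an embedding of
$\pi_1(D)^{\oplus m}$.
\end{theorem}

Since $\palg$ determines $\bh$ and the set of the $\phi_a$, it follows that
$\widehat\pi(\rho)^{\an}$ determines $\rho$ when
$K=\Q_p$.\footnote{Non-criticality is a hypothesis of the theorem. For its
detection in $\widehat\pi(\rho)^{\an}$, \cite{Di25} refers to
\cite[Thm.~9.3]{Br15}.}

\begin{remark}
(1) The proof in \cite{Di25} is an induction on $n$. It compares paraboline
deformations for a submodule and a quotient of rank $n-1$ (``higher
intertwining'') and matches them with parabolic inductions. For $K\ne\Q_p$ it
also develops partially de Rham and locally $\sigma$-analytic versions of these
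steps.

(2) The closest earlier work is that of Breuil and Ding \cite{BD25}. They treat
crystalline $D$, including the critical ones, which we do not consider. They
give a second construction of the map $t_D$ below by identifying extension
groups of $G$-representations with exterior powers of $D_{\mathrm{cris}}$. The
idea of choosing a branch of the logarithm and describing the target of $t_D$ by
filtered endomorphisms is theirs. The operator $\nu$ that we use for this is
Fontaine's, and its compatibility with the two flags underlies \cite{BHS3}. For
potentially crystalline and semistable analogues of Ding's results, see
\cite{He1,He2}.
\end{remark}

We recall the construction of $\pi_1(D)$. For $w\in S_n$, let $\Ext^1_w(D,D)$ be
the space of first order deformations of $D$ that are trianguline for the
refinement $w(\phi)$. Let $\PS_w$ be the corresponding locally analytic principal
series. It has socle $\palg$. The amalgam of the $\PS_w$ along $\palg$ has a
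unique quotient $\pi$ with socle $\palg$. Taking the parameter of a trianguline
deformation, and inducing a deformed character, give linear maps
\[
\Ext^1_w(D,D)\xrightarrow{\ \kappa_w\ }\Hom(T,E)
\xrightarrow{\ \zeta_w\ }\Ext^1_G(\palg,\pi).
\]
For a non-empty $I\subset[n]:=\{1,\dots,n\}$, let $P_{I,\sigma}$ be the
projection of $D_{\dR}(D)_\sigma$ onto the sum of the lines indexed by $I$, along
the step of codimension $|I|$ of the Hodge filtration. The next theorem is an
explicit form of \cite[Thm.~1.3]{Di25}.

\begin{theorem}\label{Tloc}
(1) The kernel of $\kappa_w$ is independent of $w$. Let $\ol{\Ext}^1(D,D)$ be the
quotient of $\Ext^1(D,D)$ by this kernel. There is a unique linear map
\[t_D:\Ext^1_G(\palg,\pi)\longrightarrow\ol{\Ext}^1(D,D)\]
such that each $t_D\circ\zeta_w\circ\kappa_w$ is the natural map. It is
surjective.

(2) The space $\Ext^1_G(\palg,\pi)$ has a basis, independent of $D$, consisting
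of elements $y_a$ ($a\in[n]$) and $x_{I,\sigma}$
($\emptyset\ne I\subset[n]$, $\sigma\in\Sigma$), such that
\[
\Ker t_D=\Big\{\sum_{I,\sigma}c_{I,\sigma}x_{I,\sigma}\ :\
\sum_Ic_{I,\sigma}P_{I,\sigma}=0\text{ for all }\sigma\Big\}.
\]
This kernel has dimension $d\,(2^n-\frac{n(n+1)}2-1)$.

(3) We have $\Ker t_D=\Ker t_{D'}$ if and only if $D\sim D'$.
\end{theorem}

By definition, $\pi_1(D)$ is the tautological extension of
$\palg\otimes\Ker t_D$ by $\pi$.

The main point of our proof is that \emph{$P_{I,\sigma}$ is the logarithmic
derivative of the $I$-th Pl\"ucker coordinate of the Hodge flag}.
Differentiating a three-term Pl\"ucker relation therefore gives an element of
$\Ker t_D$ whose coefficients are the three terms of that relation, and these
determine the flag up to diagonal matrices (\S\ref{S22}). This replaces the
induction on $n$ and higher intertwining. As far as we know it has not been used
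in this context. The rest of Theorem \ref{Tloc} comes from evaluating both sides
on the characters $\val(z_i)$ and $\log_\sigma(z_1\cdots z_i)$ of $T$.

For Theorem \ref{Tmain}(2) we follow Ding in applying Emerton's adjunction to
infinitesimal neighbourhoods in an eigenvariety, with two changes. First, we use
an arc instead of a tangent vector. Jantzen's deformation of Verma modules then
shows that the adjunction reaches the whole deformed principal series. So we need
neither the structure of Emerton's induction nor the embedding theorem of Breuil
and Herzig \cite{BH20} (see also \cite{BCho}). Second, we add the resulting maps
by Baer sum. This replaces the universal extension, the action of a deformation
ring on it, and the comparison with the Bernstein centre.

No result of \cite{Di25} or \cite{BD25} is used. The general results that we
quote are stated in \S\S\ref{S21}, \ref{S31}, \ref{S41} and at the start of
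\S\ref{S42}.

\section{Hodge filtration and Pl\"ucker relations}

\subsection{Notation and preliminaries}\label{S21}

Our normalizations are those of \cite{Di25}: uniformizers correspond to
geometric Frobenius elements, and the cyclotomic character $\varepsilon$ has
weight $1$. We write $E[\epsilon]$ for the dual numbers, and $\Hom(H,E)$ for the
continuous additive characters of a group $H$. The space $\Hom(K^\times,E)$ has
the basis $\val$, $\log_\sigma:=\sigma\circ\log$ ($\sigma\in\Sigma$), where
$\log p=0$. Let $d_\sigma\psi$ be the coefficient of $\log_\sigma$ in $\psi$. We
write elements of $\Hom(T,E)$ as $\psi=\sum_i\psi_i(z_i)$, where $z_1,\dots,z_n$
are the diagonal entries.

Genericity of $\phi$ means $\phi_a\phi_b^{-1}\ne1,|\cdot|_K$ for $a\ne b$, and
regularity of $\bh$ means $h_{1,\sigma}>\dots>h_{n,\sigma}$ for all $\sigma$. For
$w\in S_n$ put
\[
w(\phi)=(\phi_{w^{-1}(1)},\dots,\phi_{w^{-1}(n)}),\qquad
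I_i(w)=\{w^{-1}(1),\dots,w^{-1}(i)\}.
\]
Let $\cR$ be the Robba ring of $K$ with coefficients in $E$. A
$(\varphi,\Gamma)$-module $D$ over $\cR$ lies in $\PG$ if
$D[1/t]\cong\bigoplus_a\cR(\phi_a)[1/t]$ and, for every $w$, the triangulation of
$D$ cut out by the partial sums over the $I_i(w)$ has parameter
$w(\phi)z^{\bh}$. The decomposition of $D[1/t]$ is unique, and it splits
$D_{\dR}(D)_\sigma$ into $n$ lines. Choosing a basis of each line, we view the
Hodge filtration as a flag $\cF_\sigma$ in $E^n$. For $K=\Q_p$, Berger's
equivalence \cite[Thm.~A]{Be1} shows that the isomorphism class of $D$ is the
same datum as this flag modulo diagonal matrices.

The space $\Ext^1_w(D,D)$ consists of the deformations $\wt D$ over $E[\epsilon]$
to which the $w$-th triangulation lifts, and $\kappa_w(\wt D)=\psi$ if the lift
has parameter $w(\phi)z^{\bh}(1+\epsilon\psi)$. Let $\Ext^1_g(D,D)$ be the space
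of de Rham deformations. We use the following facts.

\begin{itemize}
\item[(H1)] The map $\kappa_w$ is surjective, and
$\Ext^1_g(D,D)\subset\Ext^1_w(D,D)$
(\cite[\S\S2.3, 2.5]{BC}, \cite[Prop.~2.41, Lem.~2.56]{Na}).

\item[(H2)] There is an exact tensor equivalence
$M\mapsto(W_e(M),W^+_{\dR}(M))$ from $(\varphi,\Gamma)$-modules to $B$-pairs, and
$W_e(M)$ depends only on $M[1/t]$ \cite{Be2}. The map
\[\Hom(K^\times,E)=H^1(\Gal_K,E)\longrightarrow H:=H^1(\Gal_K,B_e\otimes E)\]
is injective, by the fundamental exact sequence and
$(B_{\dR}/B^+_{\dR})^{\Gal_K}=0$.

\item[(H3)] If $M$ is de Rham, then $W^+_{\dR}(M)$ is a sum of modules
$t^kB^+_{\dR}$, and cup product with $\log\varepsilon$ is an isomorphism
$\Fil^0D_{\dR}(M)\cong H^1(\Gal_K,W_{\dR}^+(M))$
(Tate; see \cite[II, Prop.~1.2.3]{Ka}). This gives a functorial map
\[\nu:H^1(M)\longrightarrow\Fil^0D_{\dR}(M),\]
whose kernel consists of the de Rham classes. For $M=\cR$ it is the derivative
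$\psi\mapsto(d_\sigma\psi)_\sigma$ of the Sen weight.
\end{itemize}

\subsection{Hodge parameters as relations among projections}\label{S22}

Let $V=E^n$ have basis $e_1,\dots,e_n$, and put $V_I=\bigoplus_{a\in I}Ee_a$. Let
$\cF=(\cF^i)$ be a complete flag, where $\cF^i$ has codimension $i$. Call $\cF$
\emph{non-critical} if $V=V_I\oplus\cF^{|I|}$ for all $I$. The flags $\cF_\sigma$
are non-critical. Indeed $\cF_\sigma^i=\Fil^{-h_{i+1,\sigma}}$, while for $|I|=i$
the filtration induced on $V_I$ has jumps $-h_{1,\sigma},\dots,-h_{i,\sigma}$.

For non-critical $\cF$, let $P_I$ be the projection onto $V_I$ along $\cF^{|I|}$.
It lies in the algebra $\fb_{\cF}$ of endomorphisms preserving $\cF$. Put
\[
\Rel(\cF)=\Big\{(c_I)_{\emptyset\ne I\subset[n]}\ :\ \sum_Ic_IP_I=0\Big\}.
\]

\begin{proposition}\label{Pplucker}
Let $\cF$ and $\cF'$ be non-critical flags.

(1) The $P_I$ span $\fb_{\cF}$. Hence $\dim\Rel(\cF)=2^n-1-\frac{n(n+1)}2$.

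(2) We have $\Rel(\cF)=\Rel(\cF')$ if and only if a diagonal matrix carries $\cF$
to $\cF'$.
\end{proposition}

\begin{proof}
Choose linear forms $\ell_1,\dots,\ell_n$ such that $\cF^i$ is the common kernel
of the first $i$, and put $\omega_i=\ell_1\wedge\dots\wedge\ell_i$. For a sequence
$I=(a_1,\dots,a_i)$ of distinct indices, the Pl\"ucker coordinate
$\Delta_I=\omega_i(e_{a_1},\dots,e_{a_i})$ is non-zero. Let $X\in\End V$, and
replace every $\ell_j$ by $\ell_j\circ(1+\epsilon X)$. Since $\omega_i$ is
unchanged when $P_I$ is applied to its arguments, $\Delta_I$ is multiplied by
\begin{equation}\label{Edlog}
\det\big(1+\epsilon P_IX\mid V_I\big)=1+\epsilon\tr(P_IX).
\end{equation}

(1) Suppose $\tr(P_IX)=0$ for all $I$. By \eqref{Edlog} the substitution fixes
every $\omega_i$. If we write $\ell_j\circ X=\sum_kX_{jk}\ell_k$, this says that
$X_{jk}=0$ for $j\le i<k$ and that $X_{11}+\dots+X_{ii}=0$, for all $i$. So
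$(X_{jk})$ is strictly triangular. The span of the $P_I$ therefore has dimension
at least $n^2-\frac{n(n-1)}2=\dim\fb_{\cF}$.

(2) A diagonal matrix carrying $\cF$ to $\cF'$ conjugates each $P_I$ to $P'_I$,
which proves ``if''. For the converse, let $S$ be a possibly empty sequence of
distinct indices, and let $a,b,c$ be three further indices. We have the
three-term Pl\"ucker relation
\[
\Delta_{Sa}\Delta_{Sbc}+\Delta_{Sb}\Delta_{Sca}+\Delta_{Sc}\Delta_{Sab}=0.
\]
(The forms $\omega_{|S|+1}(e_S,\cdot)$ and $\omega_{|S|+2}(e_S,\cdot,\cdot)$ factor
through the plane $V/(V_S+\cF^{|S|+2})$, so their exterior product vanishes.)
This is a polynomial identity in the $\ell_j$, so it survives the substitution.
As $X$ is arbitrary, \eqref{Edlog} gives
\begin{equation}\label{Esix}
\Delta_{Sa}\Delta_{Sbc}(P_{Sa}+P_{Sbc})+\Delta_{Sb}\Delta_{Sca}(P_{Sb}+P_{Sca})
+\Delta_{Sc}\Delta_{Sab}(P_{Sc}+P_{Sab})=0.
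\end{equation}

Suppose $\Rel(\cF')=\Rel(\cF)$. Then \eqref{Esix} also holds with the coordinates
$\Delta'$ of $\cF'$ and the projections $P$ of $\cF$. Apply this identity to
$e_b$ and take the coefficient of $e_a$. Only the $P_I$ with $a\in I$ and
$b\notin I$ contribute, namely $P_{Sa}$ and $P_{Sca}$. By Cramer's rule their
entries are $\Delta_{Sb}/\Delta_{Sa}$ and $-\Delta_{Sbc}/\Delta_{Sca}$. Put
$r_I=\Delta'_I/\Delta_I$, which does not depend on the ordering of $I$. After
dividing by $\Delta_{Sb}\Delta_{Sbc}$ we obtain
\[
r_{Sa}\,r_{Sbc}=r_{Sb}\,r_{Sca},\qquad\text{that is,}\qquad
r_{Sca}/r_{Scb}=r_{Sa}/r_{Sb}.
\]
Removing the elements of $S$ one at a time gives $r_{Sa}/r_{Sb}=r_a/r_b$ for all
$S$ and all $a,b\notin S$. After moving $\cF'$ by a diagonal matrix we may assume
$r_a=1$ for all $a$. Then $r_I$ depends only on $|I|$. So $\omega_i'$ is
proportional to $\omega_i$ for each $i$, and $\cF'=\cF$.
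\end{proof}

\begin{example}
Let $n=3$, $\cF^2=E(e_1+qe_2+e_3)$ and $\cF^1=\cF^2+E(e_1+e_2)$, with $q\ne0,1$.
Up to a scalar the only relation is
\[(P_1+P_{23})-q\,(P_2+P_{13})+(q-1)(P_3+P_{12})=0.\]
The Hodge parameter $q$ appears among its coefficients.
\end{example}

\subsection{First order deformations}\label{S23}

Let $\cX$ be the $E$-vector space with basis the symbols $y_a$ ($a\in[n]$) and
$x_{I,\sigma}$ ($\emptyset\ne I\subset[n]$, $\sigma\in\Sigma$). Let $\cX_{\sm}$ be
the span of the $y_a$. We regard $\Rel(\cF_\sigma)$ as a subspace of
$\bigoplus_IEx_{I,\sigma}$. Define injections $j_w:\Hom(T,E)\to\cX$ on a basis by
\[
\val(z_i)\longmapsto y_{w^{-1}(i)},\qquad
\log_\sigma(z_1\cdots z_i)\longmapsto x_{I_i(w),\sigma}.
\]
Their images span $\cX$, and each $j_w$ identifies the smooth characters with
$\cX_{\sm}$.

\begin{proposition}\label{Pgal}
Let $D\in\PG$.

(1) An element of $\Ext^1_w(D,D)$ is de Rham if and only if its image under
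$\kappa_w$ is smooth. The kernel of $\kappa_w$ is independent of $w$.

(2) There is a unique linear map $t_D:\cX\to\ol{\Ext}^1(D,D)$ such that each
$t_D\circ j_w\circ\kappa_w$ is the natural map. It is surjective, and its kernel
is $\bigoplus_\sigma\Rel(\cF_\sigma)$.
\end{proposition}

\begin{proof}
Put $M=D\otimes D^\vee$, so that $\Ext^1(D,D)=H^1(M)$ and
$\Fil^0D_{\dR}(M)=\bigoplus_\sigma\fb_{\cF_\sigma}$. By (H2) we have
$W_e(D)=\bigoplus_aW_e(\cR(\phi_a))$. Taking diagonal entries in $W_e(M)$ gives a
map $\beta:H^1(M)\to H^{\oplus n}$. Consider
\[
\Theta=(\beta,\nu):\Ext^1(D,D)\longrightarrow
H^{\oplus n}\oplus\bigoplus_\sigma\fb_{\cF_\sigma}.
\]
Let $\mathbf 1_I\in E^n$ be the indicator vector of $I$. Define a linear map
$\vartheta$ from $\cX$ to the same target by
\[
\vartheta(y_a)=(\val\cdot\mathbf 1_{\{a\}},\,0),\qquad
\vartheta(x_{I,\sigma})=(\log_\sigma\cdot\mathbf 1_I,\,P_{I,\sigma}).
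\]
We claim that
\begin{equation}\label{ETheta}
\Theta=\vartheta\circ j_w\circ\kappa_w\quad\text{on }\Ext^1_w(D,D).
\end{equation}
Let $\wt D\in\Ext^1_w(D,D)$ and $\psi=\kappa_w(\wt D)$. The class of $\wt D$ comes
from $H^1(M_w)$, where $M_w\subset M$ is the submodule of endomorphisms preserving
the triangulation, and $\psi$ is its image under the map $M_w\to\cR^n$ given by
the graded pieces. By functoriality, the component $w^{-1}(i)$ of $\beta(\wt D)$
is $\psi_i$. Likewise $\nu(\wt D)_\sigma$ preserves the flag $(V_{I_i(w)})_i$ and
acts on its $i$-th graded piece by $d_\sigma\psi_i$. It also preserves
$\cF_\sigma$, so it acts by $d_\sigma\psi_i$ on the line
$L_i=V_{I_i(w)}\cap\cF_\sigma^{i-1}$. By non-criticality,
\[
V_{I_i(w)}=L_1\oplus\dots\oplus L_i,\qquad
\cF^i_\sigma=L_{i+1}\oplus\dots\oplus L_n.
\]
For $\psi=\log_\sigma(z_1\cdots z_i)$ the endomorphism just described is therefore
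$P_{I_i(w),\sigma}$. For $\psi=\val(z_i)$ it is zero. This proves \eqref{ETheta}.

It also shows that $\nu(\wt D)=0$ if and only if $\psi$ is smooth, which is the
first assertion of (1). By \eqref{ETheta}, $\Ker\kappa_w\subset\Ker\Theta$.
Conversely an element of $\Ker\Theta$ is de Rham, so it lies in $\Ext^1_w(D,D)$ by
(H1), and the vanishing of $\beta$ gives $\psi=0$ by (H2). Thus
$\Ker\kappa_w=\Ker\Theta$ for all $w$.

As the $\kappa_w$ are surjective, \eqref{ETheta} shows that $\Theta$ maps
$\sum_w\Ext^1_w(D,D)$ onto the image of $\vartheta$. So $\nu$ maps this sum onto
$\bigoplus_\sigma\fb_{\cF_\sigma}$, by Proposition \ref{Pplucker}(1). The sum also
contains $\Ker\nu$, hence equals $\Ext^1(D,D)$. Therefore $\Theta$ identifies
$\ol{\Ext}^1(D,D)$ with the image of $\vartheta$, and
$t_D=\Theta^{-1}\circ\vartheta$ is the required surjection. It is unique because
the images of the $j_w\circ\kappa_w$ span $\cX$.

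Finally, the diagonal of the matrix $P_{I,\sigma}$ is $\mathbf 1_I$. So
$\sum_Ic_{I,\sigma}P_{I,\sigma}=0$ implies $\sum_Ic_{I,\sigma}\mathbf 1_I=0$. Since
$\vartheta$ is injective on $\cX_{\sm}$, it follows that
$\Ker\vartheta=\bigoplus_\sigma\Rel(\cF_\sigma)$.
\end{proof}

The equality $\sum_w\Ext^1_w(D,D)=\Ext^1(D,D)$ obtained here is due to Chenevier
\cite{Ch} and Nakamura \cite{Na}. Its reduction to a spanning statement in a
Borel subalgebra is in \cite{HMS}.

\section{Locally analytic representations of \texorpdfstring{$\GL_n(K)$}{GLn(K)}}

\subsection{Notation and preliminaries}\label{S31}

We work in the abelian category of admissible locally $\Q_p$-analytic
representations of $G$ over $E$. Let $B=TN$ and $B^-=TN^-$ be the upper and lower
Borel subgroups, $\delta_B$ the modulus character of $B$, and $J_B$ Emerton's
Jacquet functor \cite{Em1}. Lie algebras are taken over $\Q_p$ and tensored with
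$E$. We write $\Ind$ and $\Ind^\infty$ for unnormalized locally analytic and
smooth induction from $B^-$ to $G$. Put
\[
\theta=(0,-1,\dots,1-n),\qquad\lambda=\bh-\theta,\qquad
\eta=\prod_i|z_i|_K^{i-1}.
\]
For $w\in S_n$ and $u\in S_n^\Sigma$, put
\[
u\cdot\lambda=u(\bh)-\theta,\qquad
\delta_{w,u}=w(\phi)\,\eta\,z^{u\cdot\lambda},\qquad
\delta_w=\delta_{w,1},\qquad \PS_w=\Ind\delta_w.
\]

The representation $\Ind^\infty(w(\phi)\eta)$ is absolutely irreducible. Let
$\wt\phi$ be $\phi$ or a smooth lift of $\phi$ to $E[\epsilon]$. By the geometric
lemma, the $N^-$-coinvariants of $\Ind^\infty(w(\wt\phi)\eta)$ are
$\bigoplus_{w'}w'(\wt\phi)\eta$, the sum being direct because the $w'(\phi)$ are
distinct. Frobenius reciprocity gives maps, linear over the coefficients,
\begin{equation}\label{Eint}
\Ind^\infty(w(\wt\phi)\eta)\longrightarrow\Ind^\infty(w'(\wt\phi)\eta).
\end{equation}
They are non-zero modulo $\epsilon$, hence are isomorphisms. Put
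$\palg=\Ind^\infty(\phi\eta)\otimes L(\lambda)$, where $L(\mu)$ denotes the simple
module of highest weight $\mu$. We fix embeddings $\palg\subset\PS_w$.

Let $I=I_i(w)$, and let $\mathbf P_i^-\supset B^-$ be the parabolic subgroup with
Levi factor $\mathbf L_i=\GL_i(K)\times\GL_{n-i}(K)$. Let $\xi_I$ be the tensor
product of the smooth induction of $w(\phi)\eta$ to $\mathbf L_i$ and the algebraic
representation of $\mathbf L_i$ of highest weight $\lambda$. By \eqref{Eint} for
the two blocks, it depends only on $I$. Put
$Q_I=(\Ind_{\mathbf P_i^-}^G\xi_I)^{\an}$. It contains $\palg$, and
$Q_{[n]}=\palg$. Induction in stages embeds $Q_I$ in $\PS_w$ whenever $I=I_i(w)$.
We scale these embeddings to be the identity on $\palg$.

We quote the following from the theory of Orlik and Strauch \cite{OS}, in the form
given in \cite[\S\S2, 6]{Br16} and \cite[\S4]{Br15}.

\begin{itemize}
\item[(R1)] $\Ind\delta_{w,u}$ has finite length and an irreducible socle
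$C(w,u)$, with $C(w,1)=\palg$. Its composition factors are obtained from those of
the Verma module of highest weight $u\cdot\lambda$ by replacing each
$L(u'\cdot\lambda)$ with $C(w,u')$. The same rule gives the composition factors of
$Q_{I_i(w)}$ from those of the parabolic Verma module of highest weight $\lambda$
for $\mathbf L_i$.

\item[(R2)] $C(w,u)\cong C(w',u')$ if and only if $u=u'$ and $w'w^{-1}$ lies in
the Weyl group of the largest standard Levi subgroup of $G$ for which
$u\cdot\lambda$ is dominant.

\item[(R3)] The character $\delta_{w,u}\delta_B$ embeds in $J_B(C(w,u))$.
\end{itemize}
We also quote Schraen's spectral sequence
\cite[Cor.~4.9, (4.40)--(4.42)]{Sch}. It is used only for an upper bound on a
dimension.
\begin{itemize}
\item[(R4)] For a character $\chi$ of $T$ we have
$\Ext^a_T(H_b(N^-,\palg),\chi)\Rightarrow\Ext_G^{a+b}(\palg,\Ind\chi)$, and
$H_b(N^-,\palg)=\bigoplus_{w,\ \ell(u)=b}\delta_{w,u}$.
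\end{itemize}

By (R1) and (R2), $\palg$ has multiplicity one in the amalgam of the $\PS_w$. The
representation $\pi$ is the quotient of this amalgam by its largest
subrepresentation not containing $\palg$. Each $\PS_w$ embeds in $\pi$, and $\pi$
is their sum. Since $\pi$ has socle $\palg$,
\begin{equation}\label{Erigid}
\text{a map from a subrepresentation of $\pi$ to $\pi$ that kills $\palg$ is zero.}
\end{equation}
In particular the embedding $Q_I\subset\PS_w\subset\pi$ does not depend on $w$.

For $\psi\in\Hom(T,E)$, the representation $\Ind(\delta_w(1+\epsilon\psi))$ is a
self-extension of $\PS_w$. Pulling it back along $\palg\subset\PS_w$ and pushing
it out along $\PS_w\subset\pi$ defines $\zeta_w(\psi)\in\Ext^1_G(\palg,\pi)$.

\subsection{Extensions}

A bar will denote the quotient by $\palg$.

\begin{lemma}\label{Lnonzero}
If $\zeta_w(\psi)=0$, then $\psi=0$. If $\zeta_w(\psi)$ maps to zero in
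$\Ext^1_G(\palg,\ol\pi)$, then the derivative of $\psi$ vanishes on
$\ft\cap\mathfrak{sl}_n$.
\end{lemma}

\begin{proof}
As $\palg$ is not a constituent of $\pi/\PS_w$, each hypothesis already holds with
$\PS_w$ in place of $\pi$. So $\Ind(\delta_w(1+\epsilon\psi))$ has a
subrepresentation $Y$ that is non-zero modulo $\epsilon$, where $Y\cong\palg$ in
the first case and $Y$ is a self-extension of $\palg$ in the second. Suppose
$\psi\ne0$. Evaluation at $1$ is a $B^-$-equivariant map
$Y\to\delta_w(1+\epsilon\psi)$. It is non-zero modulo $\epsilon$, hence surjective.

In the first case it factors through the $N^-$-coinvariants
$\bigoplus_{w'}\delta_{w'}$ of $\palg$. These are semisimple, a contradiction. In
the second case $Y$ is a locally finite $\fg$-module, being an extension of two
such modules. By Weyl's theorem $\ft\cap\mathfrak{sl}_n$ acts semisimply on $Y$,
hence on $\delta_w(1+\epsilon\psi)$.
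\end{proof}

\begin{proposition}\label{Pext}
There is an isomorphism $\zeta:\cX\to\Ext^1_G(\palg,\pi)$ with
$\zeta\circ j_w=\zeta_w$ for all $w$. The classes in $\zeta(\cX_{\sm})$ are pushed
out from locally algebraic self-extensions of $\palg$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $c=\sum c_ay_a$, and put
$\wt\phi_a=\phi_a(1+\epsilon c_a\val)$. Then $\zeta_w(j_w^{-1}c)$ is pushed out
from the self-extension $\Ind^\infty(w(\wt\phi)\eta)\otimes L(\lambda)$ of $\palg$.
By \eqref{Eint} its class is independent of $w$.

Now let $I=I_i(w)$. The character $\psi=\log_\sigma(z_1\cdots z_i)$ extends to the
character $\log_\sigma\det$ of the first block of $\mathbf L_i$. Hence
$\Ind(\delta_w(1+\epsilon\psi))$ contains the self-extension
$(\Ind_{\mathbf P_i^-}^G\xi_I\otimes(1+\epsilon\psi))^{\an}$ of $Q_I$. So
$\zeta_w(j_w^{-1}x_{I,\sigma})$ is pushed out along $Q_I\subset\pi$ from a class in
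$\Ext^1_G(\palg,Q_I)$ that depends only on $(I,\sigma)$. This defines $\zeta$.

\emph{Injectivity.} Let $I=I_i(w)$ with $i<n$, and let $C(w,u)$ be a constituent of
$\ol Q_I$. By (R1), $u\cdot\lambda$ is dominant for $\mathbf L_i$ but not for $G$.
So the Levi subgroup in (R2) is $\mathbf L_i$, and $C(w,u)$ determines $I$. The
$\ol Q_I$ thus have pairwise no constituent in common, and their sum in $\ol\pi$ is
direct. As $\palg$ is not a constituent of $\ol\pi$, the map
\[
\bigoplus_{I\ne[n]}\Ext^1_G(\palg,\ol Q_I)\longrightarrow\Ext^1_G(\palg,\ol\pi)
\]
is injective. Suppose $\zeta(c)=0$, where
$c=\sum c_ay_a+\sum c_{I,\sigma}x_{I,\sigma}$. The classes $\zeta(y_a)$ and
$\zeta(x_{[n],\sigma})$ map to zero in $\Ext^1_G(\palg,\ol\pi)$. Hence so does
$\zeta(\sum_\sigma c_{I,\sigma}x_{I,\sigma})$ for each $I\ne[n]$, and the second part
of Lemma \ref{Lnonzero} gives $c_{I,\sigma}=0$ for these $I$. Now $c$ lies in the
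image of $j_{\id}$, and the first part gives $c=0$.

\emph{Surjectivity.} There are no extensions between distinct characters of $T$.
So by (R4), the dimension of $\Ext^1_G(\palg,\Ind\delta_{w,u})$ is at most
$n(d+1)$, $1$ or $0$, according as $\ell(u)=0$, $\ell(u)=1$ or $\ell(u)\ge2$. For
$u\ne1$ the same bound holds for the socle $C(w,u)$, because $\palg$ is not a
constituent of $\Ind\delta_{w,u}$. By (R1), $\PS_w$ has $d(n-1)$ composition
factors with $\ell(u)=1$, of which $d$ lie in $Q_{I_i(w)}$ for each $i<n$. Hence
$\pi/\sum_IQ_I$ has no such factor, and $\pi$ has $d(2^n-2)$ of them. D\'evissage
from $\PS_{\id}\subset\pi$ gives
\[
\dim\Ext^1_G(\palg,\pi)\le n(d+1)+d(2^n-2)-d(n-1)=n+d(2^n-1)=\dim\cX.\qedhere
\]
\end{proof}

\subsection{Hodge parameters in \texorpdfstring{$\pi_1(D)$}{pi1(D)}}

From now on we identify $\cX$ with $\Ext^1_G(\palg,\pi)$ through $\zeta$.

\begin{proof}[Proof of Theorem \ref{Tloc}]
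Parts (1) and (2) are Propositions \ref{Pgal} and \ref{Pext}, with the dimension
given by Proposition \ref{Pplucker}(1). Part (3) is Proposition \ref{Pplucker}(2),
applied to each $\sigma$.
\end{proof}

For $c\in\cX$, let $0\to\pi\to\sE(c)\xrightarrow{\pr}\palg\to0$ be the
corresponding extension. For a subspace $Z\subset\cX$, the tautological extension
$\sE(Z)$ of $\palg\otimes Z$ by $\pi$ is the amalgam along $\pi$ of the $\sE(c)$,
for $c$ in a basis of $Z$. Its connecting map
\[Z=\Hom_G(\palg,\palg\otimes Z)\longrightarrow\Ext^1_G(\palg,\pi)\]
is the inclusion. By definition $\pi_1(D)=\sE(\Ker t_D)$.

\begin{proof}[Proof of Theorem \ref{Tmain}(1)]
The connecting map is injective, so every irreducible subrepresentation of
$\sE(Z)$ lies in $\pi$. Thus the socle is $\palg$. The quotient is given by Theorem
\ref{Tloc}(2). By \eqref{Erigid} we have $\End_G(\pi)=E$, hence
$\Hom_G(\pi,\palg)=0$ because $\pi\ne\palg$. So an isomorphism $\sE(Z)\to\sE(Z')$
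carries $\pi$ to $\pi$ by a non-zero scalar. Comparing connecting maps gives
$Z=Z'$, and Theorem \ref{Tloc}(3) finishes the proof.
\end{proof}

\section{Local-global compatibility}

\subsection{The two settings}\label{S41}

Each setting provides a unitary Banach representation $\Pi$ of $G$, a commuting
action of a commutative $E$-algebra $A$, a maximal ideal $\fm\subset A$ with
residue field $E$, and a representation $\rho$ of $\Gal_K$. We put
$\widehat\pi(\rho)=\Pi[\fm]$. We assume that $\Pi[\fm]^{\lalg}\ne0$ and that
$D=D_{\rig}(\rho)$ lies in $\PG$. There is also a finite dimensional space $\cT$ of
derivations $A\to A/\fm$, with a linear map $\loc:\cT\to\Ext^1(D,D)$. Let
$\cT_g\subset\cT_w$ be the preimages of $\Ext^1_g(D,D)\subset\Ext^1_w(D,D)$.

\smallskip
\noindent\textbf{(P) The patched setting.} Here $\Pi=\Pi_\infty$ is the patched
representation of \cite[\S2]{CEGGPS}, and $A=R_\infty[1/p]$, where
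$R_\infty=R^\square_{\ol\rho}\widehat\otimes R_\infty^\wp$. The ideal $\fm$ lies
above the point $\rho$ of $R^\square_{\ol\rho}[1/p]$. We take
$\cT=(\fm/\fm^2)^*$, and $\loc$ is the induced deformation of $\rho$.

\smallskip
\noindent\textbf{(U) Definite unitary groups.} Let $F/F^+$ be a CM extension in
which the $p$-adic places split, and let $\wp$ be such a place with $F^+_\wp=K$.
Here $\Pi$ is the space of continuous $p$-adic automorphic forms on a definite
unitary group that becomes $\GL_n$ over $F$. The level away from $\wp$ is fixed,
sufficiently small, and hyperspecial at inert places. Weights and inertial types
are fixed at the other $p$-adic places. The algebra $A$ is generated by the
spherical Hecke operators at the split places outside a finite set $S$. The ideal
$\fm$ corresponds to an absolutely irreducible $r:\Gal_{F,S}\to\GL_n(E)$ with
$r^c\cong r^\vee\varepsilon^{1-n}$, and $\rho$ is the restriction of $r$ at the
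chosen place above $\wp$.

Let $\cT$ be the space of first order deformations of $r$ that satisfy the same
self-duality and are de Rham at the $p$-adic places not above $\wp$, and let $\loc$
be restriction. Characteristic polynomials of Frobenius elements turn such a
deformation into a derivation of $A$. This derivation determines the deformation,
by Chebotarev's theorem and absolute irreducibility. As in \cite{Di25}, we assume
the vanishing of the adjoint Selmer group: $\cT_g=0$.

\smallskip
Put $\Pi_k=\Pi[\fm^k]^{\an}$. The Banach representation $\Pi[\fm^k]$ is admissible.
We use the following standard properties.

\begin{itemize}
\item[(G1)] We have $\Pi[\fm]^{\lalg}\cong\palg^{\oplus m}$ for some $m\ge1$. There
is an ideal $\fq\subset\fm$ with two properties. Every $\tau\in\cT$ that vanishes
on $\fq$ lies in $\cT_g$. If $Y$ is a locally algebraic self-extension of $\palg$,
then $\fq$ kills the image of every $G$-map $Y\to\Pi[\fm^2]$.

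\item[(G2)] There is an equidimensional rigid space $\cE$, the eigenvariety, with
maps $A\to\cO(\cE)$ and $\delta:T\to\cO(\cE)^\times$ and a Cohen--Macaulay coherent
sheaf $\cM$ of full support. Its points $\fx$ above $\fm$ correspond, through
$\delta$, to the characters $\chi$ such that $\chi\delta_B$ embeds in $J_B(\Pi_1)$.
There are compatible $A\times T$-equivariant embeddings
$(\cM/\fm_\fx^k\cM)^*\otimes\delta_B\hookrightarrow J_B(\Pi_k)$. For $k=1$ the image
is the whole eigenspace.

\item[(G3)] The character $\delta_{w,u}$ corresponds to a point above $\fm$ if and
only if $u=1$. Call this point $\fx_w$. A tangent vector at $\fx_w$ is determined
by the derivation $\tau$ that it induces on $A$. We have $\tau\in\cT_w$, and along
this vector $\delta$ equals $\delta_w(1+\epsilon\,\kappa_w(\loc\tau))$.

\item[(G4)] $\dim\cE=\dim\cT_g+nd$.
\end{itemize}

We indicate the sources. In case (P), the first part of (G1) is
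\cite[Thm.~4.35]{CEGGPS}. For $\fq$ take the ideal of the potentially crystalline
locus with the weights and inertial type of $\rho$. By \cite[Lem.~4.17]{CEGGPS} it
kills the isotypic part of $\Pi$ for the corresponding locally algebraic type of
$\GL_n(\cO_K)$, and $Y$ is generated by its isotypic part. In case (U),
$\Pi^{\lalg}$ is described by classical automorphic representations
\cite[(6.3)]{BD20}. Classical local-global compatibility \cite{BLGGT} gives the
first part, and we take $\fq=\fm$ because $A$ acts semisimply on $\Pi^{\lalg}$.

Property (G2) is the construction of $\cE$ as the support of the dual of the
Jacquet module: see \cite[\S2.3]{Em0}, \cite[\S3]{BHS1}, \cite[Lem.~3.8]{BHS2} and
\cite[\S4.1]{Di19}. By construction a tangent vector is determined by the
derivatives of $A$ and of $\delta$.

For (G3), the points $\fx_w$ exist by (G1) and (R3). Near a point above $\fm$ with
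locally algebraic character, $\cE$ maps to the trianguline variety
$X^\square_{\mathrm{tri}}$, with parameter $\delta\cdot(\varepsilon\circ\theta)$. In
case (P) this is \cite[Thm.~1.1]{BHS1}. In case (U) it follows from the density of
non-critical classical points, as $r$ spreads out to a family near such a point.
For the same reason that family is conjugate self-dual, and it is de Rham at the
other $p$-adic places by \cite[Thm.~B]{BeCo}. Since $D$ is generic and
non-critical, the points of $X^\square_{\mathrm{tri}}$ above $\rho$ have the
parameters $w(\phi)z^{\bh}$ (\cite[Thm.~4.2.3]{BHS3}, \cite[Cor.~6.4.12]{BD21}).
Near each of them the triangulation extends, with the universal parameter
(\cite[\S6.3]{KPX}, \cite[Thm.~5.3]{Bg}). This gives (G3).

For (G4) in case (U), $\dim\cE=nd$ is the dimension of weight space. In case (P),
$R_\infty^\wp[1/p]$ is regular, of dimension $g$ say (\cite[\S2]{CEGGPS},
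\cite[Thm.~3.3.8]{Ki}). The space $\cE$ is a union of components of
$X^\square_{\mathrm{tri}}\times(\Spf R_\infty^\wp)^{\rig}$, so
$\dim\cE=g+n^2+d\frac{n(n+1)}2$ \cite[Thms.~1.1, 2.6]{BHS1}. Likewise
$\dim\cT_g=g+n^2+d\frac{n(n-1)}2$ by \cite[Thm.~3.3.8]{Ki}, because de Rham
deformations of a generic $\rho$ are potentially crystalline.

\smallskip
From here on the two settings are treated together. The next lemma is the usual
tangent space count (cf.\ \cite[\S7.6]{BC}), which also appears in \cite{Di25}.

\begin{lemma}\label{Lsmooth}
The space $\cE$ is smooth at $\fx_w$, with tangent space $\cT_w$, and $\cM$ is free
near $\fx_w$. The map $\kappa_w\circ\loc:\cT_w\to\Hom(T,E)/\Hom_{\sm}(T,E)$ is
surjective.
\end{lemma}

\begin{proof}
The last map has kernel $\cT_g$ by Proposition \ref{Pgal}(1), and its target has
dimension $nd$. By (G3),
\[\dim\cE\le\dim T_{\fx_w}\cE\le\dim\cT_w\le\dim\cT_g+nd,\]
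and by (G4) equality holds throughout. Finally, a maximal Cohen--Macaulay module
over a regular local ring is free.
\end{proof}

Call $\tau\in\cT_w$ \emph{regular} if $\psi=\kappa_w(\loc\tau)$ satisfies
$d_\sigma\psi_i\ne d_\sigma\psi_j$ for all $\sigma$ and all $i\ne j$. By the lemma,
the regular elements form the complement of finitely many hyperplanes, so they
span $\cT_w$.

\subsection{Adjunction along an arc}\label{S42}

Let $U$ be a finite dimensional locally analytic representation of $T$. We view
compactly supported locally analytic functions $N\to U$ as elements of $\Ind U$
supported in $B^-N$. Let $I_{B^-}^G(U)\subset\Ind U$ be the closed
subrepresentation generated by the space $C^\infty_c(N,U)$ of locally constant
ones. The $\Q_p$-polynomial functions form a $\fg$-module $C^{\pol}(N,U)$, which is
a dual Verma module when $U$ is a character. The inclusion of the constants
extends to a map
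\[
\mu_U:M(U):=\mathrm U(\fg)\otimes_{\mathrm U(\fb)}U\longrightarrow C^{\pol}(N,U).
\]
The locally polynomial functions of compact support form the subspace
$C^{\pol}(N,U)\otimes C_c^\infty(N,E)$ of $\Ind U$, on which $\fg$ acts through the
first factor. In particular $I_{B^-}^G(U)$ contains
$\mu_U(M(U))\otimes C_c^\infty(N,E)$. Emerton's adjunction theorems read as follows.

\begin{itemize}
\item[(E1)] $\Hom_T(U\otimes\delta_B,J_B(\Pi_k))=\Hom_B(C^\infty_c(N,U),\Pi_k)$
\cite[Thm.~3.5.6]{Em1}.

\item[(E2)] A $B$-map $C^\infty_c(N,U)\to\Pi_k$ is called \emph{balanced} if the
induced $(\fg,B)$-map $M(U)\otimes C_c^\infty(N,E)\to\Pi_k$ kills
$\Ker\mu_U\otimes C^\infty_c(N,E)$. A balanced map extends uniquely to a $G$-map
$I_{B^-}^G(U)\to\Pi_k$ \cite[Thm.~0.13]{Em2}.
\end{itemize}

\begin{proposition}\label{Parc}
Let $\iota:\palg\to\Pi[\fm]$ be an embedding, let $\tau\in\cT_w$ be regular, and put
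$\psi=\kappa_w(\loc\tau)$. There is a continuous $G$-map
$f:\Ind(\delta_w(1+\epsilon\psi))\to\Pi$ such that
\[
\alpha f(v)=\tau(\alpha)f(\epsilon v)\qquad\text{for all }\alpha\in\fm
\text{ and all }v,
\]
and whose restriction to the subrepresentation $\PS_w$ extends $\iota$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lsmooth} there is an arc
$\gamma:\widehat\cO_{\cE,\fx_w}\to E[[s]]$ with tangent vector $\tau$. For $k\ge2$,
let $A$ and $T$ act on $U_k=E[s]/s^k$ through $\gamma$. Thus
$s^{k-2}U_k\cong U_2=\delta_w(1+\epsilon\psi)$, with $\epsilon=s$.

By (E1) and (G2), the restriction of $\iota$ to $C_c^\infty(N,\delta_w)\subset\palg$
is a linear form on the fibre of $\cM$ at $\fx_w$. As $\cM$ is free, this form
lifts to a module map $\cM/\fm_{\fx_w}^k\cM\to U_k$. Dualize and use the module
isomorphism $U_k^*\cong U_k$. We obtain an $A\times B$-equivariant map
\[f_k:C_c^\infty(N,U_k)\longrightarrow\Pi_k,\]
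which agrees with $\iota$ on $C_c^\infty(N,s^{k-1}U_k)$.

\emph{The map $f_k$ is balanced.} We argue as in \cite[Lem.~4.11]{Di19}. The module
$M(U_k)$ is a successive extension of copies of $M(\delta_w)$, and $\mu_{U_k}$ is
injective on the generalized weight space of weight $\lambda$. So $\Ker\mu_{U_k}$
has a finite filtration by $(\fg,B)$-modules with graded pieces
$L(u\cdot\lambda)\otimes w(\phi)\eta$, where $u\ne1$. Such a piece is generated by a
$B$-stable line $\delta_{w,u}$. If $f_k$ were not balanced, the first step of the
filtration not killed would give a non-zero $B$-map
$C_c^\infty(N,\delta_{w,u})\to\Pi_k$. Multiplying by suitable elements of $\fm$
would give a non-zero map to $\Pi_1$, contrary to (E1), (G2) and (G3).

By (E2), $f_k$ extends to $I_{B^-}^G(U_k)$. The extension is $A$-equivariant by
uniqueness. It remains to prove that
\begin{equation}\label{Ejantzen}
\Ind(s^{k-2}U_k)\subset I_{B^-}^G(U_k)\qquad\text{for large }k,
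\end{equation}
since we can then take for $f$ the restriction of $f_k$.

The maps $\mu_{U_k}$ are the reductions of the analogous map $\mu$ over $E[[s]]$.
It is graded by the root lattice, and in each degree it is a map between free
$E[[s]]$-modules of the same finite rank. The highest weight of its source is
$\lambda+s\,d\psi+O(s^2)$. As $\tau$ is regular, this weight takes a non-constant,
hence non-integral, value on every coroot. So over $E((s))$ the source is a simple
Verma module \cite[Thm.~4.8]{Hu}, and $\mu$ is injective. Its cokernel is therefore
$s$-power torsion. (This is the device behind Jantzen's filtration
\cite[Ch.~5]{Hu}.)

The $\fg$-module $C^{\pol}(N,U_2)$ has finite length, so it is generated over
$\mathrm U(\fg)[s]$ by finitely many $q_j\in C^{\pol}(N,E)$. For large $k$, all the
$s^{k-2}q_j$ lie in the image of $\mu$. The image of $\mu_{U_k}$ then contains
$C^{\pol}(N,s^{k-2}U_k)$. Hence $I_{B^-}^G(U_k)$ contains all compactly supported
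locally polynomial functions $N\to s^{k-2}U_k$, and by density all the locally
analytic ones. The translates of the big cell cover the compact space
$B^-\backslash G$, so the translates of these functions span $\Ind(s^{k-2}U_k)$.
This proves \eqref{Ejantzen}.
\end{proof}

\subsection{Proof of local-global compatibility}

\begin{theorem}\label{Tlg}
Every embedding $\iota:\palg\to\Pi[\fm]$ extends uniquely to a $G$-map
$\iota:\pi\to\Pi_1$. For $(c,\tau)\in\cX\times\cT$, the following are equivalent.

(a) The map $\iota$ extends to a continuous $G$-map $f:\sE(c)\to\Pi$ with
$\alpha f=\tau(\alpha)\,\iota\circ\pr$ for all $\alpha\in\fm$.

(b) The image of $\loc\tau$ in $\ol{\Ext}^1(D,D)$ is $t_D(c)$.

In particular, $\iota$ extends to a map $\sE(c)\to\Pi_1$ if and only if
$t_D(c)=0$.
\end{theorem}

\begin{proof}
By (R3), (G2) and (G3), no $C(w,u)$ with $u\ne1$ embeds in $\Pi_1$. So $\iota$ has
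at most one extension, with values in $\Pi_1$, to any subrepresentation of $\pi$.
Proposition \ref{Parc} provides an extension to each $\PS_w$, and this extension is
killed by $\fm$ because $\epsilon^2=0$. The resulting map from the amalgam to
$\Pi_1$ kills every subrepresentation not containing $\palg$. Hence it factors
through $\pi$.

Let $\Lambda_a$ and $\Lambda_b$ be the sets of pairs satisfying (a) and (b). Both
are subspaces of $\cX\times\cT$. For $\Lambda_a$, scalar multiples are obtained by
rescaling $\pr$, and sums by noting that $(v,v')\mapsto f(v)+f'(v')$ is well defined
on the Baer sum
\[
\sE(c+c')=\big(\sE(c)\times_{\palg}\sE(c')\big)\big/\{(v,-v):v\in\pi\}.
\]
Let $\Lambda_0$ be the span of the pairs
\[
g_w(\tau)=\big(\zeta_w\kappa_w(\loc\tau),\,\tau\big),\qquad w\in S_n,\ \tau\in\cT_w.
\]
Then $\Lambda_0\subset\Lambda_b$ by the definition of $t_D$. If $\tau$ is regular,
the map of Proposition \ref{Parc} glues with $\iota$ along $\PS_w$, and so
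$g_w(\tau)\in\Lambda_a$. Regular elements span $\cT_w$, hence
$\Lambda_0\subset\Lambda_a$.

Let $(c,\tau)$ lie in $\Lambda_a$ or in $\Lambda_b$. We show that it lies in
$\Lambda_0$. By Lemma \ref{Lsmooth}, $\Lambda_0$ surjects onto $\cX/\cX_{\sm}$, so
we may assume $c\in\cX_{\sm}$. By Proposition \ref{Pext}, $c$ then comes from a
locally algebraic self-extension $Y\subset\sE(c)$ of $\palg$.

We claim that $\tau\in\cT_g$. In case (a), the ideal $\fq$ of (G1) kills $f(Y)$, so
$\tau$ vanishes on $\fq$. In case (b), the claim follows from Proposition
\ref{Pgal}(1). Thus $g_{\id}(\tau)$ is defined, and its first component lies in
$\cX_{\sm}$. Subtracting it, we may assume that $\tau=0$ and still
$c\in\cX_{\sm}$.

In case (a), $f$ now maps $Y$ to the semisimple representation $\Pi[\fm]^{\lalg}$
and is injective on $\palg\subset Y$. So $Y$ splits and $c=0$. In case (b), $c$ lies
in $\cX_{\sm}\cap\Ker t_D$, which is zero by Theorem \ref{Tloc}(2). Therefore
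$\Lambda_a=\Lambda_0=\Lambda_b$. The last assertion is the case $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}(2)]
By Theorem \ref{Tlg}, every embedding $\palg\to\Pi[\fm]$ extends to
$\sE(\Ker t_D)=\pi_1(D)$. So the inclusion of $\Pi[\fm]^{\lalg}$ extends to a map
$\pi_1(D)^{\oplus m}\to\Pi_1$. This map is injective on the socle, hence injective.
If $D'\sim D$, then $\pi_1(D')=\pi_1(D)$ embeds in $\Pi_1$.

Conversely, suppose that $\pi_1(D')$ embeds in $\Pi_1$. Apply Theorem \ref{Tlg} to
the restriction of this embedding to $\palg$. It gives
$\Ker t_{D'}\subset\Ker t_D$. The two kernels have the same dimension, so
$D'\sim D$ by Theorem \ref{Tloc}(3).
\end{proof}

\begin{remark}
Ding also works with a smaller representation $\pi_{\min}(D)$. It is defined in the
same way from a subrepresentation $\pi'\subset\pi$ such that $\pi/\pi'$ involves
only the $C(w,u)$ with $\ell(u)\ge2$. Theorem \ref{Tmain} holds for it too. Indeed
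$\Ext^1_G(\palg,\pi')=\Ext^1_G(\palg,\pi)$ by the last step in the proof of
Proposition \ref{Pext}, and the proof of part (1) is unchanged. For part (2), the
first paragraph of the proof of Theorem \ref{Tlg} shows that every embedding
$\pi'\to\Pi_1$ extends to $\pi$. So every embedding of $\pi_{\min}(D')$ extends to
$\pi_1(D')=\pi_{\min}(D')\oplus_{\pi'}\pi$.
\end{remark}

\end{document}
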